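# The Number of e-folds in Geometric Tachyon Spinflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ spinning D3-branes in the field of NS5-branes on $R^3\times S^1$, coupled to four dimensional gravity, and determine analytically how much inflation the spin adds. When the Hubble length is large compared with the fivebrane scale, we derive a closed formula for the total number of accelerated e-folds. Its error is logarithmic and uniform in the angular momentum. The gain from spin can exceed any given factor, but it has a sharp ceiling for each initial position. For branes that start at a fixed distance there is a critical spin. Below it the number of e-folds stays bounded, and above it the number grows like the Hubble length. For smeared fivebranes we show that every solution with non-zero angular momenta approaches $a\propto t^{4/3}$, and that the effect of the spin never dies out.

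## 1 Introduction

Inflation explains the flatness and uniformity of the universe provided it lasts for some sixty e-folds [1]. In string theory the position of a D-brane is a natural inflaton [2], and a basic question for any such model is how many e-folds a given initial state produces. Open string tachyons usually give too few [3]. One remedy is to let many fields roll together [4].

The distance between a D-brane and a stack of NS5-branes has an action of the same form as the open string tachyon, and is known as the geometric tachyon [5]. Its cosmology was studied in [6], and assisted inflation from $N$ such fields with transverse space $R^4$ was proposed in [7].

Angular momentum was added to DBI inflation by Easson et al. [8]. They found numerically that it is quickly diluted and yields a few extra e-folds. Angular potentials also give a subdominant gain [9]. Panigrahi and Singh [10] applied the idea to the geometric tachyon on $R^3\times S^1$. In a numerical example they found that spin raises the number of e-folds from about 70 to about 80, and they concluded that it acts only in a brief initial stage. Later, Kwon et al. [11] proposed that a large spin can replace a large number of branes. They held the angular momentum density fixed in an effective potential, whereas for the action of [10] this density falls as $a^{-3}$. We know of no formula for the gain from spin in these models.

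In this paper we derive such a formula from the full DBI and Friedmann equations of the model of [10], without assuming slow roll or averaging over orbits. Let $H_*$ be the Hubble rate of branes at rest far from the fivebranes, and let $Q^2$ be the length scale of the harmonic function. We show three things.

1. For small $H_*Q^2$, a start at distance $Z_0\sim H_*^{-1}$ with spin $L$ and no radial velocity gives
$$
\mathcal N=\frac{2H_*^2}{Q^2}\left[Z_0^2+\frac{D(L/Z_0)^2}{9H_*^2}\right]^{3/2}+O\!\left(\ln\frac1{H_*Q^2}\right)
$$
accelerated e-folds, uniformly in $L$. Here $D$ is an elliptic integral that increases from $0$ to $2.622\ldots$. We also treat non-zero radial velocity, and the transverse $R^4$ case suggested in [10].

2. For a start at fixed $Z_0$, which may be of string size, there is an explicit critical spin. As $H_*\to0$, $\mathcal N$ stays bounded below it and grows as $1/(H_*Q^2)$ above it.

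3. In the smeared background used in [10], spinning branes never reach the fivebranes, and $a\propto t^{4/3}$ at late times. This holds for all parameters and for independent initial data on each brane.

Several ingredients have precedents. The displacement of an inflaton by its initial momentum is familiar from the overshoot problem [12], and a tachyon with constant potential is a Chaplygin gas [13]. Closed Kepler orbits of a probe brane, and the idea of inflating on them, appear in branonium [14]. Rosa and March-Russell [15] followed those orbits non-relativistically in a prescribed expanding universe, and saw numerically that the eccentricity settles. For the Newtonian Kepler problem with linear drag its convergence is a theorem [16]. Negative pressure from rapidly oscillating or rotating fields is known in the adiabatic approximation [17, 18]. Our third result adds an estimate valid for all time in the relativistic, self-gravitating problem.

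Section 2 sets up the equations and shows how inflation ends. Section 3 counts the e-folds, section 4 treats bound orbits, and section 5 contains our conclusions.

## 2 Spinning D3-branes in the NS5 background

### 2.1 Geometric tachyon coupled to gravity

We place $k$ NS5-branes at the origin of $R^3\times S^1$, with coordinates $(\mathbf Z,y)$ and circle radius $R'$. The D3-branes are kept at $y=0$, which is consistent because of the symmetry $y\to-y$. With $Z=|\mathbf Z|$, the harmonic function there is [5, 10]
$$
h=1+\frac{Q^2}{Z}\coth\xi,\qquad \xi=\frac{Z}{2R'},\qquad Q^2=\frac{k\alpha'}{2R'} . \tag{2.1}
$$
We call this the localized background. For $Z\gg R'$, or for fivebranes spread over the circle, one has the smeared background
$$
h=1+\frac{Q^2}{Z}. \tag{2.2}
$$

In a flat, expanding FRW universe the homogeneous modes of the branes have the action
$$
S=-\tau_3\sum_{i=1}^N\int d^4x\;a^3\,V(Z_i)\sqrt{1-h(Z_i)\,|\dot{\mathbf Z}_i|^2},\qquad V=h^{-1/2}. \tag{2.3}
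$$
For each brane we define
$$
\mathbf v=\sqrt h\,\dot{\mathbf Z},\qquad \gamma=(1-v^2)^{-1/2},\qquad \mathbf p=\gamma\mathbf v,\qquad E=V\gamma ,
$$
so that $\gamma^2=1+p^2=E^2h$. The brane has energy density $\tau_3E$ and pressure $-\tau_3E/\gamma^2$. Its canonical momentum is $\tau_3a^3\mathbf p$ and its Hamiltonian is $\tau_3a^3E$.

We set $a(0)=1$ and use $n=\ln a$ as time, with a prime for $d/dn$. Hamilton's equations and the Friedmann equation are
$$
\mathbf Z'=\frac EH\,\frac{\mathbf p}{\gamma^2},\qquad
\mathbf p'=-3\mathbf p-\frac EH\,\frac{u\,\mathbf Z}{Z^2},\qquad
H^2=\frac{\tau_3}{3M_p^2}\sum_iE_i , \tag{2.4}
$$
where $u=-Z\,\partial_Zh/(2h)$. Except in sections 4.1 and 4.2, the branes move together as in [10]. Then
$$
H=H_*\sqrt E,\qquad H_*^2=\frac{N\tau_3}{3M_p^2}.
$$

Equations (2.4) reproduce the equations for $H^2$ and $\dot H$ in [10]. They also give the radial equation printed there, except that its term proportional to $\dot Z/Z+3H$ must have the opposite sign.

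### 2.2 Exact evolution laws

From (2.4), $\ell\equiv|\mathbf Z\times\mathbf p|=L/a^3$, where $L$ is the conserved spin in the normalization of [10]. We introduce
$$
b=\frac{\ell}{E},\qquad G=\mathbf Z\cdot\mathbf p=Zp_r .
$$
The radial and tangential velocities obey $v_r=p_r/\gamma$ and $v_\theta^2=b^2/(Z^2h)$. Direct differentiation gives
$$
E'=-3v^2E,\qquad b'=-3(1-v^2)\,b, \tag{2.5}
$$
$$
G'+3G=\frac EH\,(v^2-u),\qquad p_r'+3p_r=-\frac{E}{HZ}\,(u-v_\theta^2). \tag{2.6}
$$
In particular $E$, $H$ and $b$ never increase, while $E\ge E_0e^{-3n}$ and $b\ge b_0e^{-3n}$. If a solution exists for all $t$, then $n\to\infty$, since a bounded $n$ would keep $H$ bounded away from zero.

For branes moving together, $(\ln aH)'=1-\frac32v^2$. Hence
$$
\ddot a>0\iff v^2<\tfrac23\iff p^2<2 .
$$
We define $\mathcal N$ as the total number of e-folds, over the whole future, during which $\ddot a>0$. By (2.5), each such e-fold lowers $\ln b$ by at least one.

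### 2.3 Capture and the end of inflation

In the localized background
$$
u=\frac{Q^2\chi}{2Zh},\qquad \chi=\coth\xi+\frac{\xi}{\sinh^2\xi}.
$$
The inequalities $\coth\xi\le\chi\le2\coth\xi$ and $1\le\xi\coth\xi\le1+\xi$ give
$$
\frac{h-1}{2h}\le u\le\frac{h-1}{h},\qquad k\alpha'\le Z^2(h-1)\le k\alpha'+Q^2Z . \tag{2.7}
$$
Since $|\dot{\mathbf Z}|\le V\le\min(1,Z/\sqrt{k\alpha'})$ and $\gamma\le E_0\sqrt h$, solutions exist for all $t$.

We say that the branes are *captured* once $b^2\le k\alpha'/4$. They then remain captured. By (2.7), $v_\theta^2\le u/2$ from then on. Using $E\ge V$ in (2.6) we obtain
$$
p_r'\le-3p_r-f(Z),\qquad f(Z)=\frac{h-1}{4H_*Z\,h^{5/4}} . \tag{2.8}
$$
The function $f$ is positive and diverges like $Z^{-1/2}$ as $Z\to0$. This has two consequences for captured branes.

**(a)** Once $p_r\le0$, it is negative at all later times.

**(b)** If $f\ge12$ along the rest of the trajectory, less than one accelerated e-fold remains. Indeed $p_r'<-7$ whenever $p_r\ge-\sqrt2$. So $p_r$ crosses $[-\sqrt2,\sqrt2]$ at most once, in at most $2\sqrt2/7$ e-folds.

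It follows that $\mathcal N$ is finite for every solution. Suppose it were infinite. Then $b\to0$ and the branes are captured. If $p_r$ stays positive, it is $O(e^{-3n})$ by (2.8), and $Z$ has a finite limit. Otherwise $Z$ decreases to a limit, by (a).

The limit cannot be positive. If it were, (2.8) would drive $p_r$ below a negative constant, and $Z'=V^2E^{-3/2}p_r/H_*$ would also stay below a negative constant. Thus $Z\to0$, and (b) gives a contradiction.

## 3 Spinflation

### 3.1 The number of e-folds

We work in the localized background and introduce
$$
\varepsilon=H_*Q^2,\qquad \Lambda=\ln(1/\varepsilon),\qquad \mathbf x=H_*\mathbf Z,\qquad r=|\mathbf x| .
$$
In this section $G$ stands for $\mathbf x\cdot\mathbf p$. We also define
$$
D(p)=\int_0^p\frac{dq}{(1+q^2)^{3/4}},\qquad
\varpi\equiv D(\infty)=\frac{\sqrt\pi\,\Gamma(1/4)}{2\,\Gamma(3/4)}=2.622\ldots, \tag{3.1}
$$
and associate to the initial data the point
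$$
\mathbf x_*=H_*\mathbf Z_*=\mathbf x_0+\frac{D(p_0)}{3}\,\frac{\mathbf p_0}{p_0}. \tag{3.2}
$$

Fix $0<\mu<1$. We assume that $r_0\le1/\mu$, and that the straight segment from $\mathbf x_0$ to $\mathbf x_*$ stays at distance at least $\mu$ from the origin. There is no restriction on the size of $p_0$. We take $\varepsilon$ small. The positive constants $c$, $C$, and those implied by $O(\cdot)$, depend only on $\mu$ and $Q^2/R'$.

We first locate the region where (b) applies. For $Z\ge Q^2$ the function $h$ is bounded and $h-1\ge\varepsilon/r$, so $f\ge c\,\varepsilon/r^2$. For $Z\le Q^2$ we have $f\ge c/\varepsilon$. Hence there is a constant $c_e>0$ such that
$$
f\ge12\quad\text{for}\quad r\le r_e\equiv c_e\sqrt\varepsilon . \tag{3.3}
$$
For $r\ge r_e$ we have $\xi\ge c/\sqrt\varepsilon$, and therefore
$$
h-1=\frac\varepsilon r\,\bigl(1+O(\varepsilon)\bigr),\qquad \chi=1+O(\varepsilon). \tag{3.4}
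$$
The motion now divides into three stages.

**Coasting.** The equations of motion read
$$
\mathbf x'=V^{1/2}\,\mathbf W(\mathbf p),\qquad
\mathbf p'=-3\mathbf p-(V\gamma)^{1/2}\,\frac{u\,\mathbf x}{r^2},\qquad
\mathbf W(\mathbf p)=\frac{\mathbf p}{\gamma^{3/2}} .
$$
For $h=1$ the solution with the same initial data is
$$
\bar{\mathbf p}=e^{-3n}\mathbf p_0,\qquad
\bar{\mathbf x}=\mathbf x_0+\frac{D(p_0)-D(\bar p)}3\,\frac{\mathbf p_0}{p_0}.
$$
It runs along the segment towards $\mathbf x_*$. Let $n_1\ge0$ be the first time at which $\bar p\le\varepsilon^2$.

Consider an initial part of $[0,n_1]$ on which $r\ge\mu/2$ and $|\mathbf p-\bar{\mathbf p}|\le\bar\gamma/2$. There the force term is at most $C\varepsilon\bar\gamma^{1/2}$. Since $\bar\gamma(s)\le e^{3(n-s)}\bar\gamma(n)$ for $s\le n$,
$$
|\mathbf p-\bar{\mathbf p}|\le C\varepsilon\int_0^ne^{-3(n-s)}\,\bar\gamma(s)^{1/2}\,ds\le C\varepsilon\,\bar\gamma(n)^{1/2}. \tag{3.5}
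$$
The symmetric matrix $\partial\mathbf W/\partial\mathbf p$ has eigenvalues $\gamma^{-3/2}$ and $\gamma^{-3/2}(1-\frac32v^2)$, so its norm is at most $\gamma^{-3/2}$. On the line between $\mathbf p$ and $\bar{\mathbf p}$ the Lorentz factor is at least $\bar\gamma/2$. Together with $1-V^{1/2}\le C\varepsilon$, this gives
$$
|\mathbf x'-\bar{\mathbf x}'|\le C\varepsilon\left(|\mathbf W(\bar{\mathbf p})|+\frac1{\bar\gamma}\right).
$$
Both terms have integrals bounded independently of $p_0$:
$$
\int_0^{n_1}|\mathbf W(\bar{\mathbf p})|\,dn\le\frac\varpi3,\qquad
\int_0^{n_1}\frac{dn}{\bar\gamma}\le\frac13\int_{\varepsilon^2}^\infty\frac{dq}{q\sqrt{1+q^2}}\le C\Lambda .
$$
Thus $|\mathbf x-\bar{\mathbf x}|\le C\varepsilon\Lambda$. For small $\varepsilon$, this estimate and (3.5) are strictly stronger than the two conditions we imposed. By continuity they hold on all of $[0,n_1]$. At $n=n_1$ we have
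$$
\mathbf x=\mathbf x_*+O(\varepsilon\Lambda),\qquad p=O(\varepsilon). \tag{3.6}
$$

By (3.5) there is no acceleration while $\bar p\ge3$. This stage therefore contributes at most $\frac13\ln(3/\varepsilon^2)=O(\Lambda)$ to $\mathcal N$. Conservation of $L$ gives $H_*b(n_1)=O(\varepsilon^2)$, while $H_*\sqrt{k\alpha'}=\varepsilon\sqrt{2R'/Q^2}$. So the branes are captured by the time $n_1$.

**Slow roll.** Put $\beta^2=1-E^2$, so that
$$
p^2+h\beta^2=h-1,\qquad (\beta^2)'=6E^2v^2 .
$$
By (3.4) and (3.6), $\beta^2\ge c\,\varepsilon$ at $n_1$, and hence at all later times. Let $n_2$ be the first time after $n_1$ at which $r=r_e$, allowing $n_2=\infty$ for the moment. Between $n_1$ and $n_2$,
$$
p^2,\ \beta^2\le\frac{2\varepsilon}r\le C\sqrt\varepsilon,\qquad r\le\frac{2\varepsilon}{\beta^2}\le C . \tag{3.7}
$$
The expansion accelerates throughout this stage.

To find its duration we use
$$
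\Phi=E^{-5/2}\,(r^3+rG)
$$
as a clock. We have $r'=\sqrt E\,p_r/\gamma^2$ and $ru=\frac\varepsilon2\chi E^2(1-v^2)$. Equations (2.5) and (2.6) then give the exact relation
$$
\Phi'=-\frac\varepsilon2\,\chi\,(1-v^2)+\frac{r\,(v^2+v_r^2)}{E^2}
-\frac{3rG}{E^{5/2}}\left(1-\frac{\sqrt E}{\gamma^2}\right)+\frac{15}2\,v^2\Phi . \tag{3.8}
$$
By (3.7), $0\le1-\sqrt E/\gamma^2\le\beta^2+v^2\le4\varepsilon/r$. The third term is therefore bounded by $C\varepsilon rv\le C(rv^2+\varepsilon^2)$. We also have $|\Phi|\le Cr$ and $\varepsilon\le Cr$. Hence
$$
\left|\Phi'+\frac\varepsilon2\right|\le C\,(rv^2+\varepsilon^2). \tag{3.9}
$$
The first error term is controlled by the loss of energy:
$$
\int_{n_1}^{n_2}rv^2\,dn\le\int\frac{2\varepsilon}{\beta^2}\,\frac{d\beta^2}{6E^2}\le C\varepsilon\Lambda .
$$
Since $\Phi$ is bounded, (3.9) shows that $n_2$ is finite. At the two ends,
$$
\Phi(n_1)=r_*^3+O(\varepsilon\Lambda),\qquad \Phi(n_2)=O(\varepsilon).
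$$
Integrating (3.9) gives $\frac\varepsilon2(n_2-n_1)\bigl(1+O(\varepsilon)\bigr)=r_*^3+O(\varepsilon\Lambda)$. That is,
$$
n_2-n_1=\frac{2r_*^3}{\varepsilon}+O(\Lambda).
$$

**Plunge.** At $n_2$ we have $p_r\le0$. By (a) the branes stay in $r\le r_e$. By (3.3) and (b), less than one accelerated e-fold remains.

Adding the three stages, we arrive at our main result:
$$
\boxed{\ \mathcal N=\frac{2H_*^2}{Q^2}\left|\mathbf Z_0+\frac{D(p_0)}{3H_*}\,\frac{\mathbf p_0}{p_0}\right|^3+O\!\left(\ln\frac1{H_*Q^2}\right)\ } \tag{3.10}
$$
with an error that is uniform in $p_0$. The estimates for the first two stages use the background only through (3.4). So (3.10) also counts the accelerated e-folds in the smeared background, up to the first arrival at $r_e$.

### 3.2 The gain from spin

Take $\dot Z(0)=0$. Then $\mathbf p_0$ is perpendicular to $\mathbf Z_0$ and $p_0=L/Z_0$. Our assumption holds for every $L$ as soon as $\mu\le H_*Z_0\le1/\mu$, and (3.10) gives
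$$
\frac{\mathcal N(L)}{\mathcal N(0)}=\left[1+\frac{D(L/Z_0)^2}{9H_*^2Z_0^2}\right]^{3/2}+O(\varepsilon\Lambda). \tag{3.11}
$$
Spin thus changes $\mathcal N$ at leading order. The ratio can be made as large as we please by choosing $H_*Z_0$ small, and then $\varepsilon$ small.

Because the error is uniform in $L$, we may take the supremum:
$$
\sup_L\mathcal N(L)=\frac{2H_*^2}{Q^2}\left[Z_0^2+\frac{\varpi^2}{9H_*^2}\right]^{3/2}+O(\Lambda). \tag{3.12}
$$
The leading term is approached as $L\to\infty$. It is finite because a larger spin also raises $H$, and the extra friction limits the distance travelled.

The example of [10] has $H_*^2=1/600$, $Q^2=0.4$ and $Z_0=20$ in string units, so $\varepsilon\simeq0.016$. With $D(1)\simeq0.831$, the leading term of (3.10) takes the following values.

| $L$ | leading term of (3.10) | reported in [10] |
|---|---|---|
| $0$ | $66.7$ | about $70$ |
| $20$ | $78.5$ | about $80$ |
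| $\infty$ | $210$ | not considered |

The small initial radial velocity used there changes these entries by less than one. The comparison is only indicative, since we have not evaluated the constant in the error term, and because of the sign noted in section 2.1.

### 3.3 A critical spin

We now hold $k$, $R'$, $Z_0$ and $L$ fixed, with $\dot Z(0)=0$, and let $H_*\to0$. The branes then start far inside the region where slow roll fails. Their initial energy is given by
$$
E_0^2=\frac{Z_0^2+L^2}{Z_0^2+L_c^2},\qquad L_c^2\equiv Z_0^2\,\bigl(h(Z_0)-1\bigr)=Q^2Z_0\coth\frac{Z_0}{2R'} .
$$

Suppose first that $L<L_c$. Then $V\le E\le E_0<1$ confines $Z$ to a bounded interval independent of $H_*$. For small $H_*$ we have $f\ge12$ on this interval. Before capture each accelerated e-fold lowers $\ln b$ by at least one, and after capture (b) applies. Therefore
$$
\mathcal N\le1+\max\left(0,\ \ln\frac{2b_0}{\sqrt{k\alpha'}}\right),\qquad b_0=\frac L{E_0}. \tag{3.13}
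$$
This argument applies to any initial data with $E_0<1$.

Now suppose that $L>L_c$. In this paragraph the constants may depend on the fixed data. Choose $0<\delta\le\min(1,\frac16\ln E_0)$, so that $E\ge\sqrt{E_0}>1$ for $n\le\delta$. By (2.7),
$$
v^2-u\ge\frac{1-E^{-2}}{h}>0 .
$$
So $G>0$ by (2.6), and $Z$ increases. Then $h\le h(Z_0)$ and $\gamma$ is bounded. Using (2.6) again gives $G\ge cn$, and hence $(r^2)'=2\sqrt E\,G/\gamma^2\ge cn$. Also $|\mathbf x'|\le\sqrt{E_0}$. At $n=\delta$ we therefore have
$$
c\,\delta\le r\le C(\delta+\varepsilon),\qquad \mathbf x\cdot\mathbf p>0,\qquad \gamma=E_0+O(\delta+\varepsilon/\delta).
$$
These data satisfy the assumption of section 3.1, with $\mu$ a small multiple of $\delta$. We apply (3.10) from the time $\delta$ and let $\varepsilon\to0$. The upper and lower limits of $\varepsilon\mathcal N$ are both $\frac2{27}D(p_\infty)^3+O(\delta)$, where $p_\infty^2=E_0^2-1$. Since $\delta$ is arbitrary,
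$$
\boxed{\ \lim_{H_*\to0}H_*Q^2\,\mathcal N=\frac2{27}\,D(p_\infty)^3,\qquad p_\infty^2=\frac{L^2-L_c^2}{Z_0^2+L_c^2}\qquad(L>L_c).\ } \tag{3.14}
$$

Without spin, the same starting point gives at most one e-fold, by (3.13). Above $L_c$, essentially all of the inflation is due to the spin. In this effective theory neither a large initial separation nor a large number of branes is then needed. In fact (3.14) scales as $N^{-1/2}$, whereas assisted inflation from rest scales as $N$.

### 3.4 Transverse $R^4$

The model of [7] has $h=1+k\alpha'/Z^2$ and $u=(h-1)/h$. The motion is planar, and section 2.3 applies unchanged.

We now put $\varepsilon=H_*^2k\alpha'$, so that $h-1=\varepsilon/r^2$. Then (3.3) holds with $r_e=c_e\varepsilon^{1/3}$. The coasting estimates are the same, and the branes are captured by $n_1$ because $\varepsilon^2\ll\sqrt\varepsilon$. In the second stage, (3.7) becomes $p^2,\beta^2\le\varepsilon/r^2\le C\varepsilon^{1/3}$ and $r^2\le\varepsilon/\beta^2\le C$.

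The clock is now $\Phi=E^{-5/2}(r^4+\frac43r^2G)$, which obeys
$$
\Phi'=-\frac{4\varepsilon}3(1-v^2)+\frac{4r^2(v^2+2v_r^2)}{3E^2}-\frac{4r^2G}{E^{5/2}}\left(1-\frac{\sqrt E}{\gamma^2}\right)+\frac{15}2v^2\Phi .
$$
The third term is again bounded by $C\varepsilon rv$, so $|\Phi'+\frac43\varepsilon|\le C(r^2v^2+\varepsilon^2)$. As before, $\int r^2v^2\,dn\le C\varepsilon\Lambda$ and $\Phi(n_2)=O(\varepsilon)$. With the same point $\mathbf Z_*$ as in (3.2), we obtain
$$
\mathcal N=\frac{3H_*^2\,|\mathbf Z_*|^4}{4k\alpha'}+O\!\left(\ln\frac1{H_*^2k\alpha'}\right). \tag{3.15}
$$

## 4 Inflation on bound orbits

### 4.1 An adiabatic invariant for all time

We turn to the smeared background (2.2). The parameters are now arbitrary, and the $N$ branes have independent initial data with all $L_i\neq0$. We suppress the brane index and return to $G=\mathbf Z\cdot\mathbf p$.

From $v_\theta^2<1$ we get $Z^2+Q^2Z>b^2\ge b_0^2e^{-6n}$. Also $n\le H(0)\,t$, $|\dot{\mathbf Z}|<1$ and $\gamma\le E_0\sqrt h$. So no brane reaches $Z=0$, and the solution exists for all $t$.

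In this background
$$
u=\frac{h-1}{2h}=\frac{\beta^2+E^2v^2}{2},\qquad \beta^2=1-E^2. \tag{4.1}
$$
For a brane with $E<1$ we define
$$
I=\frac{Q^2E^2}{2\beta}.
$$
Multiplying $p^2=E^2Q^2/Z-\beta^2$ by $Z^2$ gives
$$
G^2+\ell^2+(\beta Z-I)^2=I^2 . \tag{4.2}
$$
This is the relation obeyed by a Kepler ellipse with principal action $I$ and eccentricity $\mathsf e=\sqrt{1-\ell^2/I^2}$. It implies
$$
|G|\le I,\qquad (1-\mathsf e)I\le\beta Z\le(1+\mathsf e)I,\qquad p^2\le\beta^2\,\frac{1+\mathsf e}{1-\mathsf e}. \tag{4.3}
$$

Let $J=a^3I$ and $K=a^3G$. From (2.5), $I'/I=-3v^2(2-E^2)/\beta^2$. Using (4.1) and (2.6),
$$
J'=-\frac{6J}{\beta^2}\,(v^2-u),\qquad K'=\frac{a^3E}{H}\,(v^2-u).
$$
The same factor appears in both, so we have the exact identity
$$
J'=-\lambda K',\qquad \lambda=\frac{3HQ^2E}{(1-E^2)^{3/2}} . \tag{4.4}
$$
Since $H$ and $E$ never increase, neither does $\lambda$.

Suppose that $\lambda=\lambda_0<1$ at some time $t_0$, and put $F=J+\lambda K$. Then $F'=\lambda'K$. Because $|K|\le J$, we have $(1-\lambda)J\le F\le(1+\lambda)J$. It follows that
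$$
|(\ln F)'|\le\frac{-\lambda'}{1-\lambda},\qquad \left|\ln\frac FJ\right|\le-\ln(1-\lambda).
$$
We integrate the first inequality and use the second at both ends. This gives
$$
\boxed{\ (1-\lambda_0)^2\le\frac{J(t)}{J(t_0)}\le\frac1{(1-\lambda_0)^{2}}\qquad\text{for all }t\ge t_0 .\ } \tag{4.5}
$$
The error does not accumulate, however many orbits are completed. Equivalently, the number of e-folds since $t_0$ equals $\frac13\ln[I(t_0)/I(t)]$ to within $\frac23|\ln(1-\lambda_0)|$.

A constant $J$ is the continuity equation of a fluid with
$$
w=-\frac1{2-E^2}, \tag{4.6}
$$
which runs from $-1$ to $-\frac12$ and does not depend on the eccentricity.

### 4.2 Late-time expansion

We now show that every brane reaches the regime $\lambda<1$. It is enough to show that $E\to0$.

Suppose instead that $E\to E_\infty>0$ for some brane. Then $H$ and $E/H$ lie between positive constants, and $\int v^2dn<\infty$ by (2.5). There are two cases.

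If $E_\infty\ge1$, then $v^2\ge1-1/h=Q^2/(Z+Q^2)$. Since $|Z'|\le E/H$, the distance $Z$ grows at most linearly in $n$. So $\int v^2dn$ diverges, a contradiction.

If $E_\infty<1$, then at late times $Z$ and $\gamma$ are bounded, so $|G|\le Cv$. Also $u\ge\beta^2/2\ge c>0$. Integrating the first equation of (2.6) over $T$ e-folds and using the Cauchy–Schwarz inequality gives
$$
cT\le C+C\int(v+v^2)\,dn\le C+C\sqrt T .
$$
This fails for large $T$.

Thus $E_i\to0$ and $\lambda_i\to0$ for every brane. Applying (4.5) at later and later $t_0$ shows that $J_i$ converges to a finite, positive limit $J_i^\infty$. Then $a^3E_i^2\to2J_i^\infty/Q^2$, and the Friedmann equation gives $Ha^{3/4}\to B$, where
$$
B^2=\frac{\tau_3}{3M_p^2}\sum_i\sqrt{\frac{2J_i^\infty}{Q^2}} .
$$
Since $d(a^{3/4})/dt=\frac34Ha^{3/4}$, every solution with all $L_i\ne0$ obeys
$$
\boxed{\ a(t)=\left(\tfrac34Bt\right)^{4/3}\bigl(1+o(1)\bigr),\qquad Ht\to\tfrac43 .\ } \tag{4.7}
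$$
The comoving Hubble radius shrinks as $t^{-1/3}$ without end.

The spin term in the equations of [10] is the square of $L/(Za^3)$. It is not diluted away, because the orbits shrink as $a^{-3}$. Indeed (4.3) gives
$$
\frac{L}{Za^3}\ge\frac{\beta L}{2J}\longrightarrow\frac{L}{2J^\infty}>0 .
$$
Each eccentricity also converges, since $1-\mathsf e^2=L^2/J^2$.

On very eccentric orbits $\ddot a$ can be negative near closest approach. Suppose, however, that initially each brane has $E_0<1$, $\lambda_0<1$ and
$$
(1-\mathsf e_0^2)(1-\lambda_0)^4>\tfrac89 . \tag{4.8}
$$
Then (4.5) keeps $\mathsf e<\frac13$, and (4.3) keeps $p^2<2$. Every brane contributes negatively to $\rho+3P$, so $\ddot a>0$ at all times. Condition (4.8) defines an open set of initial data. It contains all circular starts with $\lambda_0\le1/40$.

### 4.3 Localized fivebranes

For localized fivebranes the shrinking orbit eventually resolves the circle, and inflation ends as in section 2.3. We now show that an orbital phase still comes first. Let the branes move together, with $E_0<1$ and $b_0^2>3k\alpha'$, and put
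$$
n_b=\frac13\ln\frac{b_0}{\sqrt{3k\alpha'}} .
$$

By (2.7),
$$
G^2+\ell^2=Z^2p^2\le E^2(k\alpha'+Q^2Z)-\beta^2Z^2 .
$$
This implies $Z\ge(b^2-k\alpha')/Q^2$ and $G^2\le E^2k\alpha'+I^2$. For $n\le n_b$ we have $b^2\ge3k\alpha'$, and so $Z\ge4R'$. In that range
$$
u\le\frac12\left(1+\frac{2\xi}{\sinh2\xi}\right)\le\frac12\left(1+\frac4{\sinh4}\right)<0.58 .
$$

The quantity $g=H_*G/\sqrt E$ is bounded by $\sigma\equiv H_*\sqrt{E_0k\alpha'+I_0^2/E_0}$. By (2.5) and (2.6) it obeys
$$
v^2-u=g'+\left(3-\tfrac32v^2\right)g .
$$
Hence $\int_0^nv^2\,dn\le(0.58+3\sigma)n+2\sigma$ for $n\le n_b$. Since $(\ln aH)'=1-\frac32v^2\le1$, we find
$$
\mathcal N\ge\ln\frac{(aH)(n_b)}{(aH)(0)}\ge(0.13-4.5\,\sigma)\,n_b-3\sigma . \tag{4.9}
$$
For fixed initial data, $\sigma\to0$ as $H_*\to0$. Together with (3.13), this shows that in this limit bound orbits give a number of accelerated e-folds of order $\ln(b_0/\sqrt{k\alpha'})$, whatever their eccentricity.

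## 5 Conclusions

We have determined the effect of spin in the geometric tachyon model of [10]. For small $H_*Q^2$, the total number of e-folds is given by (3.10), and the gain from spin has the sharp ceiling (3.12). For branes that start close to the fivebranes, the critical spin $L_c$ separates at most logarithmic inflation from inflation of order $1/(H_*Q^2)$. In the smeared background, spin sustains the expansion (4.7) for ever.

These results refine the view that spin matters little because it is quickly diluted. Above $L_c$ it is indeed diluted early, but by then it has carried the branes a finite fraction of a Hubble length, and $\mathcal N$ grows as the cube of the distance reached. On bound orbits the radius shrinks fast enough for the centrifugal term to remain important.

All our statements concern homogeneous solutions of the effective action (2.3), with the moduli assumed fixed as in [10]. In a compactification the internal space must be large enough to contain the path to $\mathbf Z_*$, and the Lorentz factor must be small enough for the probe approximation. So (3.14) removes the need for a large initial separation, but not the need for a large field range.

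The fluid (4.6) has $dP/d\rho<0$, and rotating or oscillating fields of this kind are known to be unstable to inhomogeneities [19]. We expect such an instability to limit the orbital phase of section 4, and we make no claim about its stability. This concern does not apply to the e-folds counted by (3.10), which at leading order are ordinary slow roll. It would be useful to compute the growth of perturbations on the bound orbits, and to find the analogue of (3.10) in warped throats.
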